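\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\newtheorem*{question}{Question}

\newcommand{\M}[1]{\overline{M}_{0,#1}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eff}{\mathrm{Eff}}

\title{Cross-ratios and effective 2-cycles on $\overline{M}_{0,7}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schaffler proved that the boundary strata and the lifts of the Keel--Vermeire divisors do not generate the cone of effective $2$-cycles on $\M{7}$: the special hypertree surfaces lie outside the cone they span. We give a short proof, valid in every characteristic, which uses nothing about the Keel--Vermeire divisors beyond their effectivity. It shows, from a table of twelve cross-ratios, that a special hypertree surface is not numerically equivalent to any effective cycle supported on the boundary. One more computation with the same table shows that these surfaces are extremal, which answers a question of Schaffler.
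\end{abstract}

\maketitle

\section*{Introduction}

Fulton asked whether every effective cycle on the moduli space $\M{n}$ of stable pointed rational curves is numerically equivalent to a nonnegative combination of boundary strata (see \cite{KM}). Keel and Vermeire found divisors on $\M{6}$ for which this fails (see \cite{V}). Each boundary divisor $D_{ab}\subset\M{7}$ is a copy of $\M{6}$, so their divisors also give surfaces in $\M{7}$, called \emph{lifts}. Let $V_2^{KV}(\M{7})$ be the cone spanned by the lifts and the $2$-dimensional boundary strata, inside the cone $\eff_2(\M{7})$ of effective $2$-cycles.

Throughout, the base field $\K$ is algebraically closed and its characteristic is arbitrary. Our purpose is to give a simpler proof of the main result of \cite{S}.

\begin{theorem*}[{Schaffler, \cite[Theorem 5.8]{S}}]
No special hypertree surface has its class in $V_2^{KV}(\M{7})$. In particular, $V_2^{KV}(\M{7})\subsetneq\eff_2(\M{7})$.
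\end{theorem*}

A special hypertree surface $S$ is obtained by projecting seven suitably placed points of $\PP^2$ from a variable center (see Definition~\ref{special}). The construction is due to Castravet and Tevelev \cite{CT12}, and the choice of the points to Schaffler. The proof in \cite{S} pushes a hypothetical decomposition of $[S]$ forward along three forgetful maps to $\M{6}$. It needs the pushforwards of all the lifts, and it rests on three results about the Keel--Vermeire divisors, taken from \cite{CT13} and \cite{V}: the three images of $S$ are such divisors, these divisors are extremal, and they lie outside the cone of boundary divisors.

The proof below needs none of these, and it involves no formula for the class of a divisor or a surface. Certain pairs of cross-ratios are algebraically dependent on $S$, because both record the line joining the center of projection to the same point. This dependence passes to each component of an effective cycle equivalent to $S$. One of the components dominates $\M{5}$, and on that component the dependences prevent the marked points from colliding. So the cycle cannot be supported on the boundary (Theorem~\ref{main}). In other words, if $B_2(\M{7})$ is the cone spanned by \emph{all} the surfaces contained in the boundary, then
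\[
V_2^{KV}(\M{7})\subseteq B_2(\M{7})\subsetneq\eff_2(\M{7}).
\]

As a complement, we show that $S$ is the only effective cycle in its class (Theorem~\ref{rigid}). Hence it spans an extremal ray of $\eff_2(\M{7})$. This answers \cite[Remark 5.11 and Question 2]{S}, which to our knowledge had remained open.

The general tools are known. That contraction by a morphism passes to the components of an effective decomposition is \cite[Proposition 2.1]{CC} (see \cite{Choi} for an extension to nef divisors). Products of forgetful maps are used in \cite{CT12} to construct rigid curves, and the description of a cross-ratio by a pencil of lines comes from the proof of \cite[Theorem 3.1]{CT12}. Following a component that survives a forgetful map is a common step in proofs of rigidity (see for instance \cite{M}). We prove the little that we need of each.

Section~\ref{prelim} collects some elementary facts about cross-ratios. Section~\ref{surfaces} describes the surfaces and proves the theorem. Section~\ref{extremality}, which is not needed for that proof, treats extremality.

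\tableofcontents

\section{Preliminaries: cross-ratios on $\M{7}$}
\label{prelim}

\begin{notation}
We set $[n]=\{1,\ldots,n\}$ and abbreviate $\{1,2,3,5\}$ to $1235$, and so on. Surfaces are closed and irreducible, and $[Z]$ is the numerical class of $Z$. The boundary $\M{7}\setminus M_{0,7}$ is the union of the divisors $D_I=D_{I^c}$, $2\leq|I|\leq5$, on which a node separates the markings in $I$ from the others.
\end{notation}

Let $\rho\colon\M{7}\to\M{5}$ forget the markings $6$ and $7$. For a quadruple $A\subset[7]$, the \emph{cross-ratio} of $A$ is the forgetful morphism $\pi_A\colon\M{7}\to\M{A}\cong\PP^1$.

\begin{definition}
A surface $Z\subset\M{7}$ is \emph{horizontal} if $\rho(Z)=\M{5}$. Two quadruples $A,B$ are \emph{independent on $Z$} if $(\pi_A,\pi_B)\colon Z\to\PP^1\times\PP^1$ is surjective, and \emph{dependent on $Z$} otherwise.
\end{definition}

We use three immediate facts.
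\begin{itemize}
\item[(a)] Two distinct quadruples in $[5]$ are independent on $Z$ if and only if $Z$ is horizontal. Indeed, if their three common markings are placed at $0,1,\infty$, their cross-ratios become the two coordinates of $M_{0,5}$.
\item[(b)] If $A,B$ are independent on $Z$, while the pairs $A,C$ and $B,C$ are dependent, then $\pi_C$ is constant on $Z$. Otherwise $\pi_A,\pi_B\in\K(Z)$ would both be algebraic over $\K(\pi_C)$.
\item[(c)] If $i,j\in I$ and $T\subseteq I^c$ is a triple, then $\pi_{T\cup\{i\}}=\pi_{T\cup\{j\}}$ on $D_I$. Both are the cross-ratio of $T$ and the node.
\end{itemize}

\begin{lemma}
\label{inherit}
Let $S,Z_1,\ldots,Z_m\subset\M{7}$ be surfaces with $[S]=\sum_j a_j[Z_j]$ and $a_j\in\mathbb{R}_{>0}$. Two quadruples are dependent on $S$ if and only if they are dependent on every $Z_j$. In particular, if $S$ is horizontal, then so is some $Z_j$.
\end{lemma}

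\begin{proof}
Let $\omega_A$ be the pullback of the class of a point under $\pi_A$. By the projection formula, $\omega_A\cdot\omega_B\cdot[Z]$ is zero if $A,B$ are dependent on the surface $Z$, and otherwise it is the degree of $(\pi_A,\pi_B)|_Z$, which is positive. Now intersect both sides of the given equality with $\omega_A\cdot\omega_B$. The last claim follows from (a).
\end{proof}

\section{Special hypertree surfaces and the boundary of $\M{7}$}
\label{surfaces}

\subsection{The construction}
Take distinct points $p_1,\ldots,p_7\in\PP^2$, and let $U$ be the set of points that lie on none of the lines $p_ip_j$. Projecting the $p_i$ from $p\in U$ gives a point $F(p)\in M_{0,7}$. A \emph{complete quadrilateral} consists of four lines, no three concurrent, called its sides. Their six intersection points are its vertices. Three vertices are collinear exactly when they lie on one side.

\begin{definition}[{\cite[Definition 5.6]{S}}]
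\label{special}
The closure $S$ of $F(U)$ in $\M{7}$ is a \emph{special hypertree surface} if, for three different labels $y$, the points $p_i$ with $i\neq y$ are the vertices of a complete quadrilateral.
\end{definition}

Such configurations exist in every characteristic. Take $p_1,\ldots,p_4$ with no three collinear, and put
\begin{equation}
\label{configuration}
p_5=p_1p_2\cap p_3p_4,\qquad p_6=p_1p_3\cap p_2p_4,\qquad p_7=p_1p_4\cap p_2p_3.
\end{equation}
For each $y\in\{5,6,7\}$, four of these six lines miss $p_y$, and they form the required quadrilateral.

Conversely, every configuration in Definition~\ref{special} has the form \eqref{configuration} after relabeling. Assume that $y=6,7$ are two of the three labels, and number the other points so that the quadrilateral $p_1,\ldots,p_6$ has sides $125$, $345$, $136$, $246$. Then $125$ and $345$ are also sides of the quadrilateral $p_1,\ldots,p_5,p_7$. Its other two sides are either $137$, $247$ or $147$, $237$, and the first choice would force $p_7=p_6$. From now on the points are labeled as in \eqref{configuration}.

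\begin{remark}
The wording of the definition in \cite{S} differs in two inessential ways. First, $S$ is presented there as the image of the blow up of $\PP^2$ at the $p_i$, to which $F$ extends as a closed embedding by \cite[Theorem 3.1]{CT12}. We do not need this extension. Second, the six points are required to realize an irreducible hypertree, and this means that they are the vertices of a complete quadrilateral. Indeed, for six points the axioms of \cite{CT13} say that the maximal collinear subsets $\Gamma_1,\ldots,\Gamma_d$ of size at least three cover each point at least twice and satisfy $\sum(|\Gamma_j|-2)=4$. So $d\leq4$ and $4+2d\geq12$, which leaves four triples with each point in exactly two.
\end{remark}

\subsection{Four pencils of lines}
For $l\in[4]$, three of the collinear triples $125$, $345$, $136$, $246$, $147$, $237$ do not contain $l$. Adding $l$ to each of them gives row $l$ of the following table.
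\[
\begin{array}{c|ccc}
l&y=5&y=6&y=7\\ \hline
1&1345&1246&1237\\
2&2345&1236&1247\\
3&1235&2346&1347\\
4&1245&1346&2347
\end{array}
\]
Column $y$ lists the sets $T\cup\{y\}$ for all four triples $T\subset[4]$, and no $T$ occurs twice in a row.

\begin{definition}
A surface $Z\subset\M{7}$ is \emph{admissible} if it is horizontal and any two quadruples in the same row of the table are dependent on $Z$.
\end{definition}

\begin{lemma}
\label{pencils}
The special hypertree surface $S$ is admissible.
\end{lemma}

\begin{proof}
Let $p_i,p_j,p_k$ lie on a line $L$ that misses $p_l$. Projection from $p\in U$ onto $L$ fixes these three points and sends $p_l$ to $L\cap pp_l$. So $\pi_{ijkl}(F(p))$ determines, and is determined by, the line $pp_l$. Hence any two entries of row $l$ are dependent on $S$. Moreover, $\pi_{1235}$ and $\pi_{1245}$ determine the lines $pp_3$ and $pp_4$, and therefore $p$. So $S$ has dimension two, and it is horizontal by (a).
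\end{proof}

\subsection{Proof of the main theorem}

\begin{proposition}
\label{interior}
Every admissible surface $Z$ meets $M_{0,7}$.
\end{proposition}

\begin{proof}
Suppose that $Z\subset D_I$. If both $I$ and $I^c$ contained two elements of $[5]$, then $\rho(Z)$ would lie in the boundary of $\M{5}$. So we may assume that $|I\cap[5]|\leq1$.

Suppose first that $I\cap[5]=\{i\}$. Choose $y\in I\cap\{6,7\}$ and a triple $T\subseteq[4]\setminus\{i\}$. The row containing $T\cup\{y\}$ begins with an entry $T'\cup\{5\}$, where $T'\neq T$. By (c), the quadruples $T\cup\{i\}$ and $T'\cup\{5\}$ are dependent on $Z$. They are distinct subsets of $[5]$, which contradicts (a).

Therefore $D_{67}$ is the only boundary divisor containing $Z$. A general point of $Z$ is thus given by six distinct points $x_1,\ldots,x_5,x\in\PP^1$, where $x$ is the node. By (c), on $Z$ we have
\[
\pi_{1346}=\pi_{1347}\qquad\text{and}\qquad\pi_{2346}=\pi_{2347}.
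\]
Each of these two functions then occurs both in the row of $1235$ and in the row of $1245$, so it is constant by (a) and (b). If we put $x_3=0$ and $x_4=\infty$, this says that $x/x_1$ and $x/x_2$ are constant. Then $x_1/x_2$, which is the cross-ratio of $1234$, is constant too. This again contradicts (a).
\end{proof}

\begin{theorem}
\label{main}
Let $S$ be a special hypertree surface. Every effective real $2$-cycle numerically equivalent to $S$ has a component that meets $M_{0,7}$. In particular, $[S]\in\eff_2(\M{7})\setminus V_2^{KV}(\M{7})$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{inherit} and~\ref{pencils}, such a cycle has an admissible component, and this component meets $M_{0,7}$ by Proposition~\ref{interior}. On the other hand, the boundary strata and the lifts of the Keel--Vermeire divisors are effective cycles supported on the boundary.
\end{proof}

\section{Extremality and a further question}
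\label{extremality}

The table in fact determines $S$.

\begin{proposition}
\label{unique}
The only admissible surface is $S$.
\end{proposition}

\begin{proof}
Let $Z$ be admissible. By Proposition~\ref{interior}, its general point is given by seven distinct points $x_1,\ldots,x_7\in\PP^1$. Put $x_5=\infty$, and consider the rational function on $Z$
\[
u=\frac{(x_2-x_4)(x_6-x_3)}{(x_1-x_3)(x_6-x_4)}.
\]
It factors in two ways:
\[
u=\frac{x_2-x_4}{x_1-x_4}\cdot\frac{(x_1-x_4)(x_6-x_3)}{(x_1-x_3)(x_6-x_4)}
=\frac{x_2-x_3}{x_1-x_3}\cdot\frac{(x_2-x_4)(x_6-x_3)}{(x_2-x_3)(x_6-x_4)}.
\]
The four factors are cross-ratios of $1245$, $1346$, $1235$ and $2346$, in this order. By rows $4$ and $3$, the function $u$ is algebraic over both $\K(\pi_{1245})$ and $\K(\pi_{1235})$. As in (b), it is therefore constant. The permutation $(13)(24)$ preserves $[5]$ and permutes the rows of the table, so
\[
v=\frac{(x_2-x_4)(x_6-x_1)}{(x_1-x_3)(x_6-x_2)}
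\]
is constant as well.

Normalize further by $x_4=0$ and $x_2=1$, and let $r=x_1-x_3$. The definitions of $u$ and $v$ become $(1-ur)x_6=x_3$ and $(1-vr)x_6=x_3+(1-v)r$. Hence
\[
(1-vr)\,x_3=(1-ur)\bigl(x_3+(1-v)r\bigr).
\]
Since $Z$ is horizontal, $x_3$ and $r$ are algebraically independent, and this is an identity of polynomials. Setting $x_3=0$ gives $v=1$, and then $u=1$. Thus $x_6=x_3/(1-x_1+x_3)$.

So $x_6$ is a rational function of $x_1,\ldots,x_5$, and this function does not depend on $Z$. The same holds for $x_7$, because $(34)(67)$ also preserves $[5]$ and permutes the rows. The surface $Z$ is the closure of the graph of these two functions. By Lemma~\ref{pencils} this applies to $S$ too, so $Z=S$.
\end{proof}

\begin{theorem}
\label{rigid}
A special hypertree surface $S$ is the only effective real $2$-cycle in its numerical class. In particular, $[S]$ spans an extremal ray of $\eff_2(\M{7})$.
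\end{theorem}

\begin{proof}
Write an effective cycle equivalent to $S$ as $aS+R$, where $R$ is effective and does not have $S$ as a component. By Lemmas~\ref{inherit} and~\ref{pencils}, a horizontal component of $R$ would be admissible, so by Proposition~\ref{unique} there is none. Intersecting with $\omega_{1235}\cdot\omega_{1245}$ now gives $a=1$. Then $[R]=0$, and $R=0$ because $\M{7}$ is projective.
\end{proof}

Our arguments work with the components of an actual cycle, so they do not apply to limits of effective classes. They leave the following open.

\begin{question}
Is the ray spanned by a special hypertree surface also extremal in the closure of $\eff_2(\M{7})$?
\end{question}

\end{document}
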